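\documentclass[a4paper,11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,stmaryrd,times}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\noi}{\noindent}
\newcommand{\lgeo}{\llbracket}
\newcommand{\rgeo}{\rrbracket}
\newcommand{\un}{\mathbf 1}
\newcommand{\bN}{\mathbf N}
\newcommand{\Nb}{\mathbf N^{\bullet}}
\newcommand{\NG}{\mathbf N^{\Gamma}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hl}{\overleftarrow{H}}
\newcommand{\Hr}{\overrightarrow{H}}
\def\cq{\hfill $\square$}
\def\cqfd{\hfill $\blacksquare$}

\begin{document}

\title{\textsc{A short proof of the diameter decomposition of L\'evy trees.}}
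\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duquesne and Wang found the law of the diameter of a L\'evy tree and showed that, given that the
diameter is $r$, the tree consists of two independent trees of height $r/2$, joined at their roots,
biased by their total mass and uniformly re-rooted. We give a short proof of these results, for the
same branching mechanisms and at the level of the height process. Cutting a L\'evy tree according to
its length measure yields two independent pieces, and the cuts for which the upper piece is higher than the
lower one by less than $2\ep$ fill a segment of length $\ep$ next to the centre. Letting $\ep$ go to
$0$ gives a single formula for the excursion measure, from which the decomposition, the uniqueness of the
diameter and its law are read off.
\end{abstract}

\section{Introduction and main results}

The L\'evy trees of Le Gall \& Le Jan \cite{LGLJ} and Duquesne \& Le Gall \cite{DLG02,DLG05} describe
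the genealogy of continuous state branching processes; Aldous' Brownian tree \cite{Al1} is the best known
example. The study of their diameter goes back to Szekeres \cite{Sz}, who obtained the limit law of the
diameter of uniform labelled trees. Aldous \cite[Section 3.4]{Al2} explained informally the relation between
the mean height and the mean diameter, by viewing the Brownian tree as two trees of equal height that meet at
its centre, and Wang \cite{W15} derived Szekeres' law from the Brownian excursion. The general case is due
to Duquesne \& Wang \cite{DW}, whose two main theorems are restated below as Theorems \ref{thlaw} and
\ref{thdec}. Later, Wang \cite{W16} split weighted plane trees at their centre to show that they converge
to the unrooted trees of \cite{DW}.

The purpose of this article is to simplify the proof of these two theorems; the one in \cite{DW} is the only
earlier proof that we know of. We carry out the splitting at the centre directly in the continuum, which
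makes Aldous' picture rigorous for every branching mechanism. The applications to stable trees given in
\cite{DW} are not discussed. We begin with notation, which mostly follows \cite{DW}.

\paragraph{Coding functions and re-rooting.}
Let $\cC$ be the set of continuous functions $H\colon[0,\zeta]\to\bbR_+$ with $H_0=H_\zeta=0$, where the
\textit{lifetime} $\zeta=\zeta_H\geq 0$ depends on $H$. We extend $H$ by $0$ after $\zeta$ and we write
$\mathbf 0$ for the function of lifetime $0$. We use the distance $\|H-H'\|_\infty+|\zeta_H-\zeta_{H'}|$, so
that weak continuity on $\cC$ implies weak continuity on $\mathbf C(\bbR_+,\bbR_+)$. The pseudometric
$$d(s,t)=H_s+H_t-2\min_{[s\wedge t,s\vee t]}H$$
turns $[0,\zeta]$ into a compact real tree $(\cT,d)$, with projection $p\colon[0,\zeta]\to\cT$ and root
$\rho=p(0)$ \cite[Theorem 2.1]{DLG05}. Its \textit{height} is $\Gamma=\max H$ and its \textit{diameter} is
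$D=\max d\leq 2\Gamma$. A point $\sigma$ is a \textit{leaf} if $\cT\setminus\{\sigma\}$ is connected, and it
is \textit{simple} if this set has two components.

Counting time modulo $\zeta>0$, we set $H^{[t]}_s=d(t,t+s)$ for $s\in[0,\zeta]$. The pseudometric of
$H^{[t]}$ is $d(t+\cdot\,,t+\cdot)$, so $H^{[t]}$ codes $\cT$ \textit{re-rooted} at $p(t)$
\cite[Lemma 2.2]{DLG05}. We denote by $U\oplus L$ the \textit{concatenation} of $U,L\in\cC$, which runs through
$U$ and then through $L$. The maps $(t,H)\mapsto H^{[t]}$ and $(U,L)\mapsto U\oplus L$ are continuous, and
$(U\oplus L)^{[\zeta_U]}=L\oplus U$. Finally, $\Lambda H=(H_{\zeta-s})_{s\in[0,\zeta]}$ is the time reversal of $H$.

\paragraph{Spinal decomposition.}
Let $t\in[0,\zeta]$ and $a\in[0,H_t]$. The times $s\in[t,\zeta]$ such that $\min_{[t,s]}H=H_t-a$ form a compact
interval. We let $\Hr^a\in\cC$ be the function $H-(H_t-a)$ on this interval, shifted so as to start at time $0$.
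We define $\Hl^a$ in the same way, with time running backwards from $t$ to $0$. These functions code the
forests attached to the two sides of the geodesic $\lgeo\rho,p(t)\rgeo$ at distance $a$ from $p(t)$. We set
$$\cM_{0,t}(H)=\sum_{a\,:\,(\Hl^a,\Hr^a)\neq(\mathbf 0,\mathbf 0)}\delta_{(a,\Hl^a,\Hr^a)}
\qquad\textrm{and}\qquad \cM_{t_0,t_1}(H)=\cM_{0,t_1-t_0}\big(H^{[t_0]}\big),\quad t_0\leq t_1 .$$
We call $a$ the \textit{position} of the atom and $\Gamma(\Hl^a)\vee\Gamma(\Hr^a)$ its \textit{height}.

\paragraph{Height process and L\'evy trees.}
Throughout, we fix a branching mechanism
\begin{equation}\label{psi}
\Psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}\!\!(e^{-\lambda z}-1+\lambda z)\,\pi(dz)
\quad\textrm{such that}\quad \int_1^\infty\frac{d\lambda}{\Psi(\lambda)}<\infty,
\end{equation}
where $\alpha,\beta\geq0$ and $\int(z\wedge z^2)\,\pi(dz)<\infty$. Let $X$ be the spectrally positive L\'evy
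process with Laplace exponent $\Psi$. We denote by $\bN$ the excursion measure of its height process, the local
time at $0$ being $-\inf X$. This is a $\sigma$-finite measure on $\cC$, under which $\cT$ is the
\textit{$\Psi$-L\'evy tree}. We denote by $\bP^x$ the law of the height process stopped when $X$ hits $-x$: it is
the concatenation of the atoms of a Poisson measure with intensity $\un_{[0,x]}(y)\,dy\,\bN(dH)$. We put
$$\Nb(dt\,dH)=\un_{[0,\zeta]}(t)\,dt\,\bN(dH),\qquad
\nu=\beta\,(\delta_{\mathbf 0}\otimes\bN+\bN\otimes\delta_{\mathbf 0})
+\int_{(0,\infty)}\!\!\pi(dz)\int_0^z\! dx\;\bP^x\otimes\bP^{z-x},$$
and we let $\nu_a$ be the restriction of $\nu$ to the pairs of functions that are both bounded by $a$.
We take four standard facts from the literature.
\begin{itemize}
\item[(a)] $v(r):=\bN(\Gamma>r)$ is given by $\int_{v(r)}^\infty d\lambda/\Psi(\lambda)=r$
\cite[Corollary 1.4.2]{DLG02}. Thus $\Gamma$ has the smooth decreasing density $n(r):=\Psi(v(r))$ under $\bN$,
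and $\bP^x(\Gamma\leq r)=e^{-xv(r)}$.
\item[(b)] $\bN$ is invariant under $\Lambda$ \cite[Corollary 3.1.6]{DLG02}, and hence so is $\bP^x$.
\item[(c)] $\bN$-a.e., the image of Lebesgue measure under $p$ is diffuse and carried by the leaves
\cite[Section 4]{DLG05}.
\item[(d)] \textit{Bismut decomposition} \cite[Lemma 3.4]{DLG05}. Under $\Nb$, the `law' of $H_t$ is
$e^{-\alpha r}dr$, and given $H_t=r$, the measure $\cM_{0,t}(H)$ is Poisson with intensity
$\un_{[0,r]}(a)\,da\,\nu$.
\end{itemize}
In \cite{DLG05}, and in \cite[Lemma 3.1]{DLG09}, (d) is phrased with a subordinator $(Y^1,Y^2)$ that has drift
$(\beta,\beta)$ and makes jumps $(x,z-x)$ at rate $\pi(dz)\un_{[0,z]}(x)dx$. Given this subordinator, the
excursions of $H_{t-\cdot}$ and $H_{t+\cdot}$ above their infima, indexed by their levels, are independent
Poisson measures with intensities $dY^1\otimes\bN$ and $dY^2\otimes\bN$. Grouping the excursions that share a
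level gives (d).

\paragraph{Diameter decomposition.}
Abraham \& Delmas \cite{AD09} constructed the laws $\NG_r=\bN(\,\cdot\,|\,\Gamma=r)$, $r>0$; as in \cite{DW}, we
use the version that is weakly continuous in $r$ (see Lemma \ref{williams}). Under these laws and under $\bN$,
the maximum of $H$ is reached at a single time $\tau$. We let
$$\bQ_r\ \textrm{ be the law of $U\oplus L$ under }\ \NG_{r/2}(dU)\,\NG_{r/2}(dL).$$
Below, $f$, $F$ and $G$ stand for nonnegative measurable functions.

\begin{thm}[{\cite[Theorem 1.1]{DW}}]\label{thlaw}
Assume \eqref{psi}.
\begin{itemize}
\item[(i)] $\bN$-a.e., exactly one pair of times $\tau_0<\tau_1$ in $[0,\zeta]$ satisfies $d(\tau_0,\tau_1)=D$,
and $\tau\in\{\tau_0,\tau_1\}$.
\item[(ii)] $\bN$-a.e., $p(\tau_0)$ and $p(\tau_1)$ are leaves, and the midpoint of
$\lgeo p(\tau_0),p(\tau_1)\rgeo$ is a simple point that has exactly two preimages
$\tau^-_{\rm mid}<\tau^+_{\rm mid}$ under $p$.
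\item[(iii)] Under $\bN$, $D$ has a positive density $\varphi$ on $(0,\infty)$, and for all $r>0$,
\begin{align}
\bN(D>2r)&=v(r)-\Psi(v(r))^2\int_{v(r)}^\infty\frac{d\lambda}{\Psi(\lambda)^2},\label{tail}\\
\varphi(2r)&=\Psi(v(r))-\Psi(v(r))^2\,\Psi'(v(r))\int_{v(r)}^\infty\frac{d\lambda}{\Psi(\lambda)^2}.\label{dens}
\end{align}
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{DW}}]\label{thdec}
Assume \eqref{psi}. The following holds for every $r>0$.
\begin{itemize}
\item[(i)] $\bQ_r$-a.s., $D=r$ and exactly one pair of times $\tau_0<\tau_1$ satisfies $d(\tau_0,\tau_1)=D$.
\item[(ii)] We have $\bQ_r[\zeta]=2\NG_{r/2}[\zeta]\in(0,\infty)$, the map $r\mapsto\bQ_r$ is weakly
continuous, and
\begin{equation}\label{disint}
\bN\big[f(D)F(H)\big]=\int_0^\infty\frac{\bN(D\in dr)}{\bQ_r[\zeta]}\,f(r)\,
\bQ_r\Big[\int_0^\zeta F\big(H^{[t]}\big)\,dt\Big].
\end{equation}
\item[(iii)] For the version of $\bN(\,\cdot\,|\,D=r)$ provided by \eqref{disint},
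$$\bN\big[F\big(H^{[\tau^-_{\rm mid}]}\big)\,\big|\,D=r\big]
=\frac1{\NG_{r/2}[\zeta]}\iint\NG_{r/2}(dU)\,\NG_{r/2}(dL)\;\zeta_L\,F(U\oplus L).$$
\item[(iv)] Under $\bQ_r$, the measure $\cM_{\tau_0,\tau_1}(H)$ is Poisson with intensity
$\un_{[0,r]}(a)\,da\;\nu_{a\wedge(r-a)}$.
\end{itemize}
\end{thm}

We deduce both theorems from the following identity.

\begin{prop}\label{main}
Assume \eqref{psi}. Then
\begin{equation}\label{central}
\bN\big[G(H)\big]=\frac12\int_0^\infty\! dr\;n(r/2)^2\;\bQ_r\Big[\int_0^\zeta G\big(H^{[t]}\big)\,dt\Big].
\end{equation}
\end{prop}

\begin{rem}
The proof in \cite{DW} treats the two halves of the tree differently. It starts from the decomposition along the
height of \cite{AD09}, finds the subtree that carries the second end of the diameter, and identifies the upper
half by a Palm computation. The lower half is then determined by a symmetry relation that comes from re-rooting
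invariance \cite{DLG09}. A time reversal and a second re-rooting lead to \eqref{disint}, and the law of $D$ is
computed separately from its conditional law given $\Gamma$. Here these steps are replaced by Lemmas
\ref{centre} and \ref{cutting} and one passage to the limit. The two halves are independent from the start, and
we need not know beforehand that the diameter is unique or that its midpoint is simple.
The two results that \cite{DW} quotes from \cite{AD09,DLG09} themselves rest on the Bismut decomposition. We
include short proofs of both, so that (a)--(d) are our only probabilistic inputs about L\'evy trees. \cq
\end{rem}

Section \ref{secgeo} contains the deterministic part of the argument and Section \ref{seccut} the consequences
of (d). Proposition \ref{main} and the theorems are proved in Section \ref{secproof}. The decomposition along the
height is proved in the appendix.

\section{Proof of the diameter decomposition.}

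\subsection{Cuts and the centre of a real tree.}\label{secgeo}

A \textit{cut} of $H\in\cC$ at level $x>0$ is a connected component $(g,g')$ of $\{t:H_t>x\}$. Cuts are
measured by
$$\ell_H=\int_0^\infty\! dx\sum_{\textrm{cuts $(g,g')$ at level $x$}}\delta_{(g,g')},$$
which is the length measure of $\cT$ written in terms of $H$. A cut splits $\cT$ at the point $p(g)=p(g')$. The
\textit{upper piece} is coded by $U=(H_{g+s}-x)_{s\in[0,g'-g]}$. The \textit{lower piece} is coded by the
function $K$ obtained from $H$ by deleting the time interval $(g,g']$, and by $L=K^{[g]}$ when it is seen from
$p(g)$. We have $H^{[g]}=U\oplus L$, so that
\begin{equation}\label{glue}
H=(U\oplus L)^{[\zeta_U+\zeta_L-g]}\qquad\textrm{and}\qquad \Gamma(U)+\Gamma(L)\leq D .
\end{equation}

The key observation is point (ii) of the next lemma. Formula \eqref{ecc} in its proof is the classical property
of the centre of a tree (see Jordan \cite{Jo}, and \cite{W16} for real trees), and point (i) is also in \cite{DW,W15}.

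\begin{lem}\label{centre}
Suppose that $H\in\cC$ reaches its maximum $\Gamma>0$ at a single time $\tau$.
\begin{itemize}
\item[(i)] Every pair of times at distance $D$ contains $\tau$.
\item[(ii)] Let $B_\ep$ be the set of cuts such that $0<\Gamma(U)-\Gamma(L)<2\ep$. Then $\ell_H(B_\ep)\leq\ep$ for
all $\ep>0$, with equality when $\ep$ is small enough.
\end{itemize}
\end{lem}

\noi\textbf{Proof.}
Put $h=D/2$. Take $\sigma,\sigma'\in\cT$ at distance $2h$ and let $c$ be the midpoint of
$\lgeo\sigma,\sigma'\rgeo$. For any $y\in\cT$, the point $c$ lies on $\lgeo y,\sigma\rgeo$ or on
$\lgeo y,\sigma'\rgeo$, so $d(y,\sigma)\vee d(y,\sigma')=d(y,c)+h$. In particular every point is within distance
$h$ of $c$, and therefore
\begin{equation}\label{ecc}
\max_{z\in\cT}d(y,z)=d(y,c)+h=d(y,\sigma)\vee d(y,\sigma').
\end{equation}
With $y=\rho$, we see that $\Gamma=d(\rho,c)+h$ and that one of the two ends, say $\sigma$, has height $\Gamma$.
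This proves (i).

Take a cut in $B_\ep$ and put $y=p(g)$ and $b=\Gamma(U)$. Since $\Gamma(U)>\Gamma(L)$, \eqref{ecc} gives
$b=d(y,c)+h\geq h$. The maximum of $H$ on $(g,g')$ is then $d(\rho,y)+d(y,c)+h\geq d(\rho,c)+h=\Gamma$. So the
cut is the one at level $\Gamma-b$ that contains $\tau$. By \eqref{glue}, $\Gamma(L)\leq2h-b$, whence
$2(b-h)\leq\Gamma(U)-\Gamma(L)<2\ep$. Thus $b\in[h,h+\ep)$, and $\ell_H(B_\ep)\leq\ep$.

Conversely, $\eta:=\frac12(\Gamma-d(\rho,\sigma'))$ is positive since $\tau$ is unique, and
$\lgeo\sigma,\sigma'\rgeo$ leaves $\lgeo\sigma,\rho\rgeo$ at distance $h+\eta$ from $\sigma$. If
$b\in(h,h+\eta)$, the cut at level $\Gamma-b$ that contains $\tau$ separates $\sigma$ from $\sigma'$, so
$\Gamma(U)=b$ and $\Gamma(L)=2h-b$. Hence $\ell_H(B_\ep)=\ep$ for $\ep\leq\eta$. \cqfd

\paragraph{Spinal decompositions of the pieces.}
Two identities follow at once from the definition of $\cM_{0,t}$. First, if a cut $(g,g')$ at level $H_t-b$
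contains $t$, then
\begin{equation}\label{split}
\begin{array}{l}
\textrm{the atoms of $\cM_{0,t}(H)$ with position $a<b$ form $\cM_{0,t-g}(U)$,}\\
\textrm{and the other ones, with positions shifted by $-b$, form $\cM_{0,g}(K)$.}
\end{array}
\end{equation}
Second, reading the spine from its other end gives
\begin{equation}\label{reverse}
\cM_{0,\zeta-t}\big(H^{[t]}\big)=R_{H_t}\,\cM_{0,t}(H),\qquad\textrm{where}\quad
R_r(a,\Hl,\Hr)=(r-a,\Lambda\Hr,\Lambda\Hl).
\end{equation}
Call $H$ \textit{thin} if the preimage under $p$ of every geodesic is Lebesgue-null. This holds $\bN$-a.e.\ by
(c), and it passes to $H^{[t]}$, $U$ and $K$. The next lemma is the reconstruction used in \cite[Lemma 2.2]{DW}.

\begin{lem}\label{recon}
On thin functions, $(t,H)$ is a measurable function of $(H_t,\cM_{0,t}(H))$.
\end{lem}

\noi\textbf{Proof.}
A time in $[t,\zeta]$ that is not in the interval of some $\Hr^a\neq\mathbf 0$ is mapped by $p$ into
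$\lgeo\rho,p(t)\rgeo$, so these intervals fill $[t,\zeta]$ up to a null set. With
$S_a=\sum_{b<a}\zeta_{\Hr^b}$, it follows that $\zeta-t=S_\infty$ and that, for almost every $s\geq0$,
$$H_{t+s}=\sum_a\un_{\{S_a\leq s<S_{a+}\}}\big(H_t-a+\Hr^a_{s-S_a}\big).$$
The right side is jointly measurable in $(s,H_t,\cM_{0,t}(H))$, and its average over $[s,s+1/k]$ tends to
$H_{t+s}$ for every $s$. The same argument recovers $t$ and $H_{t-\cdot}$. \cqfd

\subsection{Cutting a L\'evy tree.}\label{seccut}

Point (i) below is Proposition 2.1 of \cite{DLG09}, with essentially the same proof. Point (ii) is a form of the
branching property of \cite{DLG05} integrated over the level; for related computations, see Voisin \cite{Vo} and
Abraham, Delmas \& Nassif \cite[Lemma 6.1]{ADN}.

\begin{lem}\label{cutting}
(i) The map $(t,H)\mapsto(\zeta-t,H^{[t]})$ preserves $\Nb$.

\noi (ii) Under $\bN(dH)\,\ell_H(dg\,dg')$, the `law' of $(U,(g,K))$ is $\bN\otimes\Nb$.
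\end{lem}

\noi\textbf{Proof.}
By (b), $R_r$ preserves $\un_{[0,r]}(a)\,da\,\nu$. So (i) follows from (d), \eqref{reverse} and Lemma \ref{recon}.

For (ii), we select each cut by a time $t$ that it contains:
$$\bN\Big[\int F(U,g,K)\,d\ell_H\Big]=\int\Nb(dt\,dH)\int_0^{H_t}\!dx\;\frac{F(U,g,K)}{\zeta_U},$$
where, on the right, the cut is the one at level $x$ that contains $t$. Put $b=H_t-x$. By (d), $(b,x)$ has `law'
$e^{-\alpha b}db\;e^{-\alpha x}dx$. Given $(b,x)$, the two point measures in \eqref{split} are independent and
Poisson with intensity $da\,\nu$, on $[0,b]$ and on $[0,x]$. By (d) again and Lemma \ref{recon}, the pair
$((t-g,U),(g,K))$ has `law' $\Nb\otimes\Nb$. Integrating out $t-g$ cancels the factor $1/\zeta_U$. \cqfd

\medskip

We need one computation. By (a), the total mass of $\nu-\nu_a$ is
$2\beta v(a)+\int z(1-e^{-zv(a)})\,\pi(dz)$, which equals $\Psi'(v(a))-\alpha=-n'(a)/n(a)-\alpha$. Let $0<b<r$.
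When $H_t=r-b$, we have $\Gamma\leq r$ if and only if each atom of $\cM_{0,t}(H)$ has height at most $a+b$, where
$a$ is its position. Hence (d) gives
\begin{equation}\label{avoid}
e^{-\alpha(r-b)}\;\Nb\big(\Gamma\leq r\,\big|\,H_t=r-b\big)=\exp\int_b^r\frac{n'(a)}{n(a)}\,da=\frac{n(r)}{n(b)}.
\end{equation}

We also need the decomposition along the height, which is the starting point of \cite{DW}. The appendix derives it
from Lemma \ref{cutting} and \eqref{avoid}.

\begin{lem}[after Abraham \& Delmas \cite{AD09}]\label{williams}
There is a weakly continuous family $(\NG_r)_{r>0}$ of probability measures on $\cC$ such that
$\bN=\int_0^\infty dr\,n(r)\,\NG_r$ and such that $r\mapsto\NG_r[\zeta]$ is nondecreasing. Under $\NG_r$, the
function $H$ is positive on $(0,\zeta)$, it reaches its maximum $r$ at a single time $\tau$, and $\cM_{0,\tau}(H)$
is Poisson with intensity $\un_{[0,r]}(a)\,da\,\nu_a$.
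\end{lem}

\subsection{Proofs of Proposition \ref{main} and of Theorems \ref{thlaw} and \ref{thdec}.}\label{secproof}

\paragraph{Proof of Proposition \ref{main}.}
Set
$$\widehat G(U,L)=\int_0^{\zeta_L}G\big((U\oplus L)^{[\zeta_U+s]}\big)\,ds .$$
Since $(U\oplus L)^{[\zeta_U]}=L\oplus U$, the sum $\widehat G(U,L)+\widehat G(L,U)$ is the integral of $G$ over
all the re-rootings of $U\oplus L$. Therefore
\begin{equation}\label{sym}
\bQ_{2h}\Big[\int_0^\zeta G\big(H^{[t]}\big)\,dt\Big]=2\,(\NG_h\otimes\NG_h)\big[\widehat G\,\big].
\end{equation}
By the two parts of Lemma \ref{cutting}, $(U,(\zeta_L-g,L))$ has `law' $\bN\otimes\Nb$ under
$\bN(dH)\,\ell_H(dg\,dg')$. Together with \eqref{glue}, this gives
\begin{equation}\label{window}
\bN\Big[G(H)\,\frac{\ell_H(B_\ep)}\ep\Big]
=\int_0^\infty\! dh\;n(h)\;\frac1\ep\int_h^{h+2\ep}\!db\;n(b)\;(\NG_b\otimes\NG_h)\big[\widehat G\,\big].
\end{equation}
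Suppose that $G$ is continuous, bounded by $1$, and zero outside the open set
$O_\delta=\{\zeta<1/\delta,\ D>4\delta\}$, and let $\ep\to0$. By Lemma \ref{centre}, the integrand on the left
tends to $G(H)$ and is dominated by $\un_{\{\Gamma>2\delta\}}$, which is $\bN$-integrable. On the right,
$\widehat G$ is continuous and bounded by $1/\delta$, so the inner integrand is continuous in $b$. It vanishes
unless $b>2\delta$, because $D(U\oplus L)\leq2b$. For $2\ep\leq\delta$, the function of $h$ that we integrate is
thus dominated by $2\delta^{-1}n(h)^2\un_{\{h>\delta\}}$, which is integrable. In the limit,
$$\bN\big[G(H)\big]=2\int_0^\infty\! dh\;n(h)^2\,(\NG_h\otimes\NG_h)\big[\widehat G\,\big].$$
Both sides are integrals of $G$ against measures that are finite on each $O_\delta$ and carried by
$\bigcup_\delta O_\delta=\{D>0\}$. So the equality extends to all measurable $G\geq0$. By \eqref{sym}, it is
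\eqref{central} with $r=2h$. \cqfd

\paragraph{Proof of Theorem \ref{thdec} (i) and of Theorem \ref{thlaw} (i), (ii).}
Let $H=U\oplus L$ have law $\bQ_r$. By Lemma \ref{williams}, $H$ vanishes only at $0$, $\zeta_U$ and $\zeta$, and it
reaches its maximum $r/2$ only at $\tau_0=\tau(U)$ and $\tau_1=\zeta_U+\tau(L)$. Since $d(s,t)\leq H_s+H_t$ and
$d(\tau_0,\tau_1)=r$, we have $D=r$, and no other pair is at distance $r$. This is Theorem \ref{thdec} (i).

The midpoint of the diameter is the root. It has two preimages modulo $\zeta$, and its removal leaves the two
components $p((0,\zeta_U))$ and $p((\zeta_U,\zeta))$. Re-rooting only rotates the time circle. So for
$t\notin\{0,\tau_0,\zeta_U,\tau_1,\zeta\}$, the function $H^{[t]}$ also has a single pair of times at distance $D$,
and a simple midpoint with exactly two preimages in $[0,\zeta]$. By \eqref{central}, the same holds $\bN$-a.e.
The pair contains $\tau$ by Lemma \ref{centre} (i). Lastly, the ends of a diameter are leaves, since otherwise the
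geodesic could be extended. \cq

\paragraph{Proof of Theorem \ref{thlaw} (iii).}
Taking $G=f(D)$ in \eqref{central} shows that $D$ has the density
\begin{equation}\label{phi}
\varphi(r)=\tfrac12\,n(r/2)^2\,\bQ_r[\zeta]=n(r/2)^2\,\NG_{r/2}[\zeta].
\end{equation}
Put $J(r)=\int_0^r db/n(b)=\int_{v(r)}^\infty d\lambda/\Psi(\lambda)^2$. Integrating \eqref{avoid} over
$b\in(0,r)$ gives
$$\int_0^r n(h)\,\NG_h[\zeta]\,dh=\Nb(\Gamma\leq r)=n(r)J(r).$$
Hence $\NG_r[\zeta]=(1+n'(r)J(r))/n(r)$ for almost every $r$, and then for every $r$, because the left side is
monotone and the right side is continuous. In particular $0<\NG_r[\zeta]<\infty$. Now \eqref{phi} reads
$\varphi(2r)=n(r)+n(r)n'(r)J(r)$, which is \eqref{dens}. Equivalently, $2\varphi(2r)=-(v-n^2J)'(r)$. This gives
\eqref{tail}, because $n$ is decreasing and so $n(r)^2J(r)\leq r\,n(r)\leq2v(r/2)\to0$ as $r\to\infty$. \cqfd

\paragraph{Proof of Theorem \ref{thdec} (ii), (iii) and (iv).}
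We have just seen that $\bQ_r[\zeta]=2\NG_{r/2}[\zeta]\in(0,\infty)$. The weak continuity of $r\mapsto\bQ_r$ follows
from that of $r\mapsto\NG_r$, and \eqref{disint} is \eqref{central} combined with \eqref{phi}. This proves (ii).

By \eqref{sym}, the conditional law provided by \eqref{disint} is
$\bN[G\,|\,D=r]=(\NG_{r/2}\otimes\NG_{r/2})[\widehat G\,]\big/\NG_{r/2}[\zeta]$. For $0<s<\zeta_L$, the function
$H=(U\oplus L)^{[\zeta_U+s]}$ first visits the midpoint at time $\tau^-_{\rm mid}=\zeta_L-s$, so that
$H^{[\tau^-_{\rm mid}]}=U\oplus L$. Thus $G(H)=F(H^{[\tau^-_{\rm mid}]})$ gives
$\widehat G(U,L)=\zeta_LF(U\oplus L)$, which proves (iii).

Point (iv) is obtained as in \cite{DW}. From $p(\tau_1)$, the diameter of $U\oplus L$ goes down the spine of $L$ and
then up the spine of $U$. So, as in \eqref{reverse},
$$\cM_{\tau_0,\tau_1}(U\oplus L)=\cM_{0,\tau(L)}(L)+R_r\,\cM_{0,\tau(U)}(U).$$
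By Lemma \ref{williams} and (b), the two terms are independent Poisson measures with intensities
$\un_{[0,r/2]}(a)\,da\,\nu_a$ and $\un_{[r/2,r]}(a)\,da\,\nu_{r-a}$. This proves (iv). \cqfd

\appendix

\section{Proof of Lemma \ref{williams}.}

Here $\tau$ denotes the first time at which $H$ is maximal. For $0<b<\Gamma$, let $U_b$ be the upper piece of the cut
at level $\Gamma-b$ that contains $\tau$, and let $\cM^b$ be the restriction of $\cM_{0,\tau}(H)$ to the positions
$a\geq b$.

\paragraph{Almost every height.}
A cut contains $\tau$ if $\Gamma(K)<K_g+\Gamma(U)$, and it does not if $\Gamma(K)>K_g+\Gamma(U)$. The case of equality
is negligible, by Lemma \ref{cutting} (ii) and (a). For a cut that contains $\tau$, we have $\Gamma(U)=b$ and
$\Gamma(H)=K_g+b$, and by \eqref{split}, $\cM^b$ is $\cM_{0,g}(K)$ shifted by $b$. The condition
$\Gamma(K)\leq K_g+b$ says that no shifted atom has a height greater than its position. A Poisson measure
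conditioned to have no atom in a given set is Poisson on the complement. So Lemma \ref{cutting} (ii), (d) and
\eqref{avoid} give
$$\bN\Big[\int_0^\Gamma F(b,\Gamma,\cM^b)\,db\Big]
=\int_0^\infty\! db\;n(b)\int_b^\infty\! dr\;\frac{n(r)}{n(b)}\;\mathbf E\big[F(b,r,\Pi_{b,r})\big],$$
where $\Pi_{b,r}$ is Poisson with intensity $\un_{[b,r]}(a)\,da\,\nu_a$. Fix any regular version
$\widetilde\bN_r$ of $\bN(\,\cdot\,|\,\Gamma=r)$. For almost every $r$, under $\widetilde\bN_r$, the function $H$ is thin
with height $r$, and $\cM^b$ has the law of $\Pi_{b,r}$ for almost every $b<r$. Call such an $r$ \textit{good}. There is
no atom at position $0$, since $H$ would then be constant on an interval. Letting $b\to0$, we find that for good $r$,
$\cM_{0,\tau}(H)$ is Poisson with intensity $\un_{[0,r]}(a)\,da\,\nu_a$ under $\widetilde\bN_r$.

\paragraph{Every height.}
We turn the nesting property observed in \cite[Lemma 2.5]{DW} into a definition. For $b>0$, choose a good $r>b$ and let
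$\NG_b$ be the law of $U_b$ under $\widetilde\bN_r$. The function $U_b$ is thin, has height $b$ and is positive on
$(0,\zeta_{U_b})$. By \eqref{split}, its spinal decomposition at its first maximum is Poisson with intensity
$\un_{[0,b]}(a)\,da\,\nu_a$. By Lemma \ref{recon}, $\NG_b$ does not depend on $r$ and it equals $\widetilde\bN_b$ when
$b$ is good. Hence $\bN=\int_0^\infty db\,n(b)\,\NG_b$. A second maximum would produce an atom whose height equals its
position, and such atoms have zero intensity by Fubini's theorem.

Finally, the cut at level $r-b$ that contains $\tau$ grows with $b$, so $b\mapsto\NG_b[\zeta]$ is nondecreasing. Its
endpoints, and with them $U_b\in\cC$, are continuous at every $b$ that is not the position of an atom of
$\cM_{0,\tau}(H)$. A given $b$ is $\widetilde\bN_r$-a.s.\ not such a position, so $b\mapsto\NG_b$ is weakly
continuous. \cqfd

\end{document}
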